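# The 3ⁿ Barrier for Optimal Decision Trees and Decision Diagrams

Claude

*Autonomous unpublished manuscript*

## Abstract

Given the truth table of a Boolean function on $n$ variables, dynamic programming finds a decision tree of minimum depth, a decision tree of minimum size, or a smallest ordered binary decision diagram (OBDD) in time $3^n\,\mathrm{poly}(n)$. These algorithms date from 1990 and 1999, and their base has not been improved classically. We show that the base 3 is optimal for all three problems, unless exhaustive search for satisfiability can be beaten by an exponential factor. For decision trees, an $O((3-\varepsilon)^n)$ algorithm would give an $O(2^{(1-\delta)\nu})$ algorithm for satisfiability of De Morgan formulas with $\nu$ variables and size up to $2^{\nu^{1/3}}$. This holds even if the algorithm only decides whether some input forces every variable to be queried. For OBDDs, we obtain the same conclusion for CNFs of unbounded width, with a randomized algorithm. In terms of the input length $N=2^n$, all three problems thus have conditional exponent exactly $\log_2 3$.

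## 1 Introduction

**Exact minimization.** Decision trees and OBDDs are among the most widely used representations of Boolean functions, and one usually wants the smallest representation available. Minimization is NP-hard when the input is a list of examples (Hyafil and Rivest 1976) or an OBDD (Bollig and Wegener 1996). Given the full truth table, however, it is polynomial in the input length. The known algorithms visit all $3^n$ partial instances, that is, all assignments of 0, 1 or *undefined* to the variables.

- *Depth.* The minimum depth of a decision tree, also called deterministic query complexity, can be computed in time $O(n3^n)$ (Guijarro, Lavín and Raghavan 1999; see Aaronson 2003).
- *Size.* The same recurrence, with a sum in place of a maximum, gives the minimum number of leaves.
- *Variable ordering.* A smallest OBDD over all variable orders can be found in time $3^n\,\mathrm{poly}(n)$ (Friedman and Supowit 1990).

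**Is the base 3 necessary?** The input has only $2^n$ bits, so there is room for improvement. Aaronson (2003) called for both upper and lower bounds on such truth-table problems. Tani (2025) gave a quantum algorithm for OBDDs with base $2.773$, and noted that no classical algorithm, even a randomized one, is known to beat Friedman and Supowit. Loff and Milovanov (2025) proved that depth is $\mathrm{NC}^1$-hard from a truth table, and PSPACE-hard from a circuit by simulating a quantifier game. Neither result constrains the exponent.

The closest bound with base 3 that we know of is due to Komarath and Saurabh (2020), and concerns detecting hazards in a circuit. They encode assignments by the prime implicants of the belt function of Chandra and Markowsky (1978), and we use the same partial instances. A hazard, however, is a property of the circuit, which can be evaluated directly on a partial instance. Our reductions must leave all their information on the $2^n$ full instances.

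**Choice of hypothesis.** A $2^{o(\nu)}$-time algorithm for 3-SAT was announced in 2026 (see Brunner et al. 2026). By the sparsification lemma (Impagliazzo, Paturi and Zane 2001), this rules out the bounded-width Strong Exponential Time Hypothesis, so we do not rely on it. We start from CNFs of unbounded width and, in the spirit of Abboud et al. (2016), from general formulas. Call a formula on $\nu$ variables *small* if its size is at most $2^{\nu^{1/3}}$. To our knowledge, no $O(2^{(1-\delta)\nu})$ satisfiability algorithm is known even for CNFs of polynomial size.

**Theoretical contributions.** Our results are the following reductions.

**Theorem 1.** *Suppose that, for some $\varepsilon>0$, one of these problems can be solved from the truth table in time $O((3-\varepsilon)^n)$:*

1. *deciding whether a function on $n$ variables has a decision tree of depth less than $n$;*
2. *computing the minimum size of a decision tree.*

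*Then, for some $\delta>0$, satisfiability of small De Morgan formulas can be decided in time $O(2^{(1-\delta)\nu})$.*

**Theorem 2.** *Suppose that, for some $\varepsilon>0$, the minimum size of an OBDD can be computed from the truth table in time $O((3-\varepsilon)^n)$. Then, for some $\delta>0$, satisfiability of small CNFs can be decided in randomized time $O(2^{(1-\delta)\nu})$.*

Both theorems extend to bounded-error algorithms, and to finding an optimal tree or order. The main text gives the constructions, and the supplementary material contains the proofs.

## 2 Background

**Instances.** A *partial instance* is a tuple $\mathbf e\in\{0,1,\bot\}^n$. We write $\mathbf e_\bot$ for its set of undefined positions and $[\mathbf e]\subseteq\{0,1\}^n$ for its set of *completions*, which is a subcube. We write $|y|$ for Hamming weight. Logarithms are in base 2.

**Decision trees.** We identify a node of a decision tree with the subcube of inputs that reach it. No variable is queried twice on a path. For a function $f$, let $\mathrm{depth}(f)$ and $\mathrm{size}(f)$ be the minimum depth and the minimum number of leaves of a tree computing $f$.

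**Decision diagrams.** Fix an order $v_1,\dots,v_n$, and consider the subfunctions of $f$ obtained by fixing a prefix of the order. The reduced OBDD has one node for each distinct such subfunction. Its nodes labeled $v_{l+1}$ correspond to the distinct subfunctions that are obtained by fixing $v_1,\dots,v_l$ and that depend on $v_{l+1}$ (Sieling and Wegener 1993). Let $\mathrm{obdd}(f)$ be the minimum number of nodes over all orders.

## 3 Encoding Assignments as Partial Instances

Fix a constant $a\ge3$ and put $B=3a$. Divide $n=Bt$ variables $y$ into blocks $y^1,\dots,y^t$ of size $B$. A partial instance is *balanced* if every block has exactly $a$ zeros and $a$ ones, and *thick* if every block has at least $a$ of each. Thus $\mathbf e$ is thick exactly when $[\mathbf e]$ is contained in the *band*
$$\{y : a\le|y^b|\le 2a\text{ for all }b\}.$$

A balanced block $\beta$ has a unique completion $\mathrm{lo}(\beta)$ of weight $a$ and a unique completion $\mathrm{hi}(\beta)$ of weight $2a$. We store some bits in each.

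**Lemma 3.** *There are $p,q$ with $p+q\ge B\log3-O(\log a)$, and maps $\lambda$ into $\{0,1\}^p$ and $\mu$ into $\{0,1\}^q$, such that $\beta\mapsto(\lambda(\mathrm{lo}(\beta)),\mu(\mathrm{hi}(\beta)))$ maps the balanced blocks onto $\{0,1\}^{p+q}$.*

Given a formula $\varphi$ on $\nu$ variables, let $t=\lceil\nu/(p+q)\rceil$ and identify its variables with code bits. Call the bits given by $\lambda$ *low* and those given by $\mu$ *high*. A *solution* is a balanced partial instance whose code satisfies $\varphi$. A solution exists if and only if $\varphi$ is satisfiable.

For every $\varepsilon\in(0,1)$, we can choose $a$ so large that, for some $\delta>0$,
$$2^{o(\nu)}\,(3-\varepsilon)^{n+o(n)}=O(2^{(1-\delta)\nu}).\tag{1}$$
It therefore suffices to give reductions that run in time $2^{n+o(n)}$ and produce $2^{o(\nu)}$ truth tables on $n+o(n)$ variables. From now on, $a$ is fixed and $n$ is sufficiently large.

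## 4 Decision Trees

### 4.1 Formulas about a partial instance

An *atom* is a pair $(F,Z)$, where $F$ contains at most one $y$-variable and $Z\subseteq\{0,1\}^n$. For an instance $y$, a set $T$ of variables and a partial instance $\mathbf e$, the atom is:

- *true at* $(y,T)$ if $F\cap T\ne\emptyset$ or $y\notin Z$;
- *safe at* $\mathbf e$ if $F\cap\mathbf e_\bot\neq\emptyset$ or $Z\cap[\mathbf e]=\emptyset$.

Both notions extend to monotone formulas over atoms. Let $\mathrm{Undef}(i)=(\{i\},\{0,1\}^n)$. For a property $P$ of instances, let $\langle P\rangle=(\emptyset,\{y: y\text{ fails }P\})$. If $Z=Z_0\cup Z_1$, then *splitting* $(F,Z)$ into $(F,Z_0)\wedge(F,Z_1)$ preserves both truth and safety.

For a balanced block $\beta$, let $\mathrm{Is}_b(\beta)$ be the conjunction, over the positions $i$ of block $b$, of $\mathrm{Undef}(i)$ if $\beta_i=\bot$ and of $\langle y_i=\beta_i\rangle$ otherwise.

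Let $\varphi$ be a small formula. A formula of size $s$ can be transformed in polynomial time into an equivalent one of depth $O(\log s)$ (Spira 1971). So we may assume that $\varphi$ has depth $O(\nu^{1/3})$ and negations only at its leaves. Replace each literal on block $b$ by the disjunction of $\mathrm{Is}_b(\beta)$ over the $\beta$ whose code satisfies it. Let $\Phi$ be the conjunction of the result with $\bigwedge_b\bigvee_\beta\mathrm{Is}_b(\beta)$. Then:

- **(Φ1)** $\Phi$ is safe at every solution.
- **(Φ2)** If $\mathbf e$ defines at least $2a$ variables per block, $y\in[\mathbf e]$, and $\Phi$ is true at $(y,\mathbf e_\bot)$, then $\mathbf e$ is a solution.

For (Φ2), observe that under its assumptions $\mathrm{Is}_b(\beta)$ is true only if block $b$ of $\mathbf e$ equals $\beta$.

### 4.2 Traps

We now make a decision tree evaluate a monotone formula $\Psi$ of depth $O(\nu^{1/3})$, using $o(n)$ additional variables. By duplicating subformulas, we may assume that $\Psi$ is a complete binary tree with $2D$ alternating layers of gates, where the root is a disjunction and $D=O(\nu^{1/3})$. Its leaves are indexed by strings $c_1u_1\cdots c_Du_D$ of bits. The construction also takes a constant $\rho\ge1$ and two atoms $A_0,A_1$ that are never both true.

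The new variables $z$ are called *tags*. There is one special tag $z_0$, and each *level* $d\in\{1,\dots,D\}$ has two groups $P_{d,0},P_{d,1}$ of $\ell$ tags.

A *move at level $d$* is a triple $(j,u,v)$, where $j$ is a tag of level at least $d$, $u\in\{0,1\}$ and $1\le v\le\rho$. At level 1 we also allow the moves $(z_0,u,1)$. A move is *regular* if $j$ has level $d$, and *final* otherwise. We encode the triples by strings of length $\ell=O(\log n)$ at pairwise distance at least 3, for example by writing a binary index three times.

A *play* is a sequence of moves at levels $1,2,\dots$ that ends at its first final move, or after $D$ regular moves. Its *trap* is the following subcube of tag assignments. First form this assignment:

- Both groups of each played level hold the codeword of that level's move.
- All later levels are zero.
- We set $z_0=1$ if the first move's tag is in $P_{1,1}$, and $z_0=0$ otherwise.

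Then free the tags $j$ named in the moves. These are the *directions* of the trap, and its *apex* is the point at which all directions equal 1.

Each trap has an atom as its *label*. If the play ends in a final move $(j,u,v)$, the label is $A_u$. Otherwise its moves are $(j_d,u_d,v_d)$ with $j_d\in P_{d,c_d}$, and the label is the leaf $c_1u_1\cdots c_Du_D$ of $\Psi$.

Intuitively, a tree chooses a child of a disjunction by deciding which group to touch first. Final moves punish it for touching levels out of order. Call a leaf of a tree over the tags *free* if some tag not queried on its path is a direction of every trap that the leaf meets.

**Lemma 4.** *The following statements hold.*

1. *Distinct traps are at distance at least 4. A subcube that meets two traps contains two adjacent points lying in no trap.*
2. *If $\Psi$ is safe at $\mathbf e$, there is a tree over the tags that never queries $z_0$ and in which every leaf is free or meets exactly one trap, whose label is safe at $\mathbf e$.*
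3. *There is a tree over the tags in which every leaf is free or meets only the trap of a move $(z_0,u,1)$.*
4. *Fix $(y,T)$, and call a trap false if its label is false at $(y,T)$. Let $\mathcal T$ be a tree over the tags in which no leaf meeting a false trap meets a second trap, and let $j$ be its first query. If $j\in P_{1,c}$, assume that child $c$ of the root of $\Psi$ is false. Then there is a false trap all of whose directions are queried by $\mathcal T$ on its apex. If $j\ne z_0$, there are at least $\rho$ such traps.*

### 4.3 Depth

A tree chooses which variables to query, but it does not choose the answers. We force the answers by offering it two ways to win early. Let $\Psi=\Psi_0\vee\Psi_1$, where
$$\Psi_0=\langle|y|>at\rangle,\qquad \Psi_1=\big(\Theta\wedge\langle y\ne1^n\rangle\big)\vee\big(\Phi\wedge\langle\,|y^b|\le2a\text{ for all }b\,\rangle\big).$$
Here $\Theta$ is a monotone formula over the atoms $\mathrm{Undef}(i)$ stating that every block has at least $2a$ undefined variables.

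Split every atom $(F,Z)$ according to the parity of the $y$-variables outside $F$. Take $\rho=1$ and $A_u=(\emptyset,\{y:|y|\equiv u \bmod 2\})$. Define $f(y,z)=1$ if and only if $z$ lies in a trap with label $(F,Z)$ and $y\in Z$.

**Proposition 5.** *The formula $\varphi$ is satisfiable if and only if $\mathrm{depth}(f)$ is less than the number of variables of $f$.*

### 4.4 Size

For size, every branch counts. We arrange that every instance $y$ costs one extra leaf, except for the completions of a solution. Let
$$\Psi'=\Phi\wedge\bigwedge_{b}\ \bigwedge_{\omega\in\{0,1\}^B,\ |\omega|\notin[a,2a]}\langle y^b\ne\omega\rangle,\qquad\Psi=\Psi'\vee\Psi'.$$
Split each $\mathrm{Undef}(i)$ according to the value of $y_i$. Take $\rho=2^B$, $A_0=(\emptyset,\{0,1\}^n)$ and $A_1=(\emptyset,\emptyset)$.

In each label $(F,Z)$ with $Z\neq\emptyset$, the set $Z$ is now a subcube that fixes at most $B$ variables, including the one in $F$ if there is one. Let $\hat Z$ be obtained from $Z$ by freeing $F$. A trap $Q$ with such a label has the *region* $\hat Z\times Q$. Its *marks* are the points $(y,z)$ where $y\in Z$ and $z$ is the apex of $Q$. Define
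$$g(y,z)=\begin{cases}|y|+|z|+1 \bmod 2&\text{if }(y,z)\text{ is a mark},\\ |y|+|z| \bmod 2&\text{at the other points of regions},\\ |z| \bmod 2&\text{outside all regions.}\end{cases}$$
Let $\Lambda$ be the number of points in regions that are not marks.

**Proposition 6.** *The formula $\varphi$ is satisfiable if and only if $\mathrm{size}(g)<\Lambda+2^n$.*

There are $O(D\log n)=o(n)$ tags, so the tables of $f$ and $g$ and the number $\Lambda$ can be computed in time $2^{n+o(n)}$. Theorem 1 follows from (1).

## 5 Decision Diagrams

An OBDD uses the same order on every branch, so traps are no longer available. Its size is also a sum over all levels, and changes at other levels could hide the one node that signals a solution. We handle this in three steps.

### 5.1 From clauses to corners

For $\sigma\in\{a,2a\}^t$, let $L_\sigma=\{y:|y^b|=\sigma_b\text{ for all }b\}$. A thick partial instance has at most one completion in $L_\sigma$, and a balanced one has exactly one. A *corner test* is a vector $\sigma$ together with a set $Z\subseteq L_\sigma$. A partial instance *passes* it if none of its completions is in $Z$.

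A corner test cannot read both the low and the high bits of a block. We recover the missing bits with an erasure code.

**Lemma 7.** *From a small CNF $\varphi$, one can compute in time $2^{n+o(n)}$ a family of $2^{o(\nu)}$ lists, each consisting of $2^D$ corner tests with $1\le D=O(\nu^{1/3})$. The CNF is satisfiable if and only if some balanced partial instance passes all the tests of some list.*

### 5.2 From corners to tries

For $X\subseteq\{0,1\}^m$ and a set $S$ of variables, let $H(S)$ be the number of assignments to $S$ that extend to a point of $X$. Define
$$\mathrm{trie}(X)=\min\sum_{l=0}^{m-1}H(S_l),$$
where the minimum is over variable orders and $S_l$ is the set of the first $l$ variables. This is a version of the attribute-ordering problem for tries (Comer and Sethi 1977). Call $X$ *nearly full* if it omits at most $2^m/(128m)$ points and membership in $X$ depends on every variable.

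**Proposition 8.** *From a list as in Lemma 7, one can compute in time $2^{n+o(n)}$ two nearly full sets $X,X'\subseteq\{0,1\}^m$, with $m=n+o(n)$, such that $\mathrm{trie}(X)<\mathrm{trie}(X')$ if and only if some balanced partial instance passes all the tests.*

The proof adds tests that cancel the dependence on the formula at every level but one.

### 5.3 From tries to OBDDs

**Proposition 9.** *There is a randomized algorithm that, given a nearly full $X\subseteq\{0,1\}^m$, runs in time $2^{m+o(m)}$ and outputs a function $f$ on $m+O(\log^2m)$ variables and an integer $\tau$. For large $m$, we have $\mathrm{obdd}(f)=\mathrm{trie}(X)+\tau$ with probability at least $1-2^{-m}$.*

Theorem 2 follows from Lemma 7, Propositions 8 and 9, a union bound over the lists, and (1).

## 6 Challenges and Next Steps

Our lower bounds are conditional, and they concern exact minimization by classical algorithms. We leave open whether Theorem 2 holds for general formulas, and whether its reduction can be made deterministic. We also do not determine the exponents of certificate complexity and block sensitivity, for which Aaronson (2003) lists algorithms with bases 3 and 5.

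## A Supplementary Material

**Organization.**

- Subsection A.1 proves the encoding lemma.
- Subsections A.2–A.4 contain the proofs for decision trees.
- Subsections A.5–A.7 contain the proofs for decision diagrams.

### A.1 Proof of Lemma 3

Let
$$p=\Big\lfloor\log\tbinom{3a}{a}\Big\rfloor,\qquad q=\Big\lfloor\log\Big(\tbinom{2a}{a}/(6a)\Big)\Big\rfloor.$$
Stirling's formula gives the bound on $p+q$. Let $\lambda$ be any surjection from the strings of weight $a$ onto $\{0,1\}^p$. Choose $\mu$ uniformly at random on the strings of weight $2a$.

Fix a string $\omega$ of weight $a$ and a value in $\{0,1\}^q$. There are $\binom{2a}{a}$ balanced blocks with $\mathrm{lo}(\beta)=\omega$, and their strings $\mathrm{hi}(\beta)$ are distinct. The probability that $\mu$ misses the value on all of them is at most $e^{-6a}$. There are at most $2^{3a}2^{2a}$ choices of string and value, so some $\mu$ works. Both maps have constant size. ∎

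### A.2 Proof of Lemma 4

Each level contains at most one direction of a given trap.

*Item 1.* Two distinct plays first differ at a level that both of them reach. Their codewords there differ in at least 6 positions across the two groups, and at most two of those positions are directions. So the traps fix at least 4 tags to opposite values. Now take a subcube that meets both traps and a point of it in the first trap. Flip one of these four tags, and then a second. The resulting points are adjacent, lie in the subcube, and are at distances 1 and 2 from the first trap. Hence they lie in no trap.

*Item 2.* Suppose the first $d-1$ moves are known, are regular, and lead to a safe disjunction. Choose a safe child $c$ and query all of $P_{d,c}$. If no trap is consistent with the answers, stop; the leaf is free. Otherwise the answers are within distance 1 of a unique codeword, and so they determine the move $(j,u,v)$ at level $d$.

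If $j\notin P_{d,c}$, then $j$ is unqueried and is a direction of every remaining trap, so stop. If $j\in P_{d,c}$, continue with child $u$ of the chosen conjunction, which is safe. After $D$ levels, a single trap remains and its label is safe.

*Item 3.* Query $z_0$. If the answer is $c$, query $P_{1,1-c}$. No trap consistent with $z_0=c$ has a direction in this group. If any trap remains, the answers determine its first move $(j,u,v)$. Either $j=z_0$, or $j$ is an unqueried direction of every remaining trap.

*Item 4.* We answer the queries while maintaining a sequence of $d-1$ regular moves, starting with $d=1$. The invariants are:

- All answers agree with the apex of every trap whose play extends the sequence.
- No tag of level at least $d$ has been queried.
- Every tag named in the sequence has been queried.
- If $d\geq 2$, the sequence leads to a false disjunction.

At least two traps extend the sequence, and one of them is false, so the tree cannot stop. If $d\ge2$, queries to $z_0$ or to earlier levels have answers determined by the sequence. Any other query $j$ is handled as follows.

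- If $j\in P_{d,c}$, then child $c$ of the current disjunction is false. Choose a false child $u$ of that conjunction and append $(j,u,v)$.
- Otherwise, choose $u$ such that $A_u$ is false and append the final move $(j,u,v)$.

In both cases answer 1. Once the play is complete, answer according to the apex of its trap. This trap is false, and all its directions have been queried. If the first query is not $z_0$, each of the $\rho$ choices of $v$ in the first move gives a different trap. ∎

### A.3 Proof of Proposition 5

After splitting, every label $(F,Z)$ has two properties. Flipping the variable in $F$ preserves $Z$. Flipping any other $y$-variable takes every point of $Z$ out of $Z$.

$(\Rightarrow)$ Let $\mathbf e^*$ be a solution. Query the positions where $\mathbf e^*$ is 1, and then the positions where it is 0, stopping at the first disagreement. The formula $\Psi$ is safe at the partial instance $\mathbf e$ reached:

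- After an unexpected 0, every block has at least $2a$ undefined variables, so $\Theta\wedge\langle y\ne1^n\rangle$ is safe.
- After an unexpected 1, more than $at$ ones are defined, so $\Psi_0$ is safe.
- If $\mathbf e=\mathbf e^*$, the second disjunct of $\Psi_1$ is safe by (Φ1).

Continue with the tree of Lemma 4(2). At a free leaf, the restriction of $f$ does not depend on the common direction. At any other leaf, there is a single trap with a safe label $(F,Z)$. Then either the variable in $F$ is unqueried and irrelevant, or the restriction is 0 and $z_0$ is unqueried. In every case, the tree can finish without querying some variable.

$(\Leftarrow)$ Suppose there is no solution, and take any tree for $f$. In each block, answer 1 to the first $a$ queries and 0 to the rest. Since $f(y,\cdot)$ is nonconstant for every $y$, we reach a first query to a tag $j$. Let $\mathbf e$ be the partial instance on $y$ at that moment.

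If $j\in P_{1,0}$, let $y$ complete $\mathbf e$ with zeros. Then $|y|\le at$, so $\Psi_0$ is false at $(y,\mathbf e_\bot)$.

Otherwise, let $y$ complete $\mathbf e$ with ones. We claim that $\Psi_1$ is false at $(y,\mathbf e_\bot)$. If $\Theta$ is true, then no 0 has been answered, so $y=1^n$ and the first disjunct fails. If $|y^b|\le2a$ for all $b$, then every block has received at least $a$ zeros, and hence at least $2a$ queries. By (Φ2), $\Phi$ is false, so the second disjunct fails too.

Answer all further $y$-queries according to $y$. This leaves a tree over the tags that computes $f(y,\cdot)$. This function is 1 on false traps and 0 outside all traps. By Lemma 4(1), the hypothesis of Lemma 4(4) holds with $T=\mathbf e_\bot$. We obtain a false trap, with label $(F,Z)$ and apex $z$, whose directions are all queried on input $(y,z)$.

The variable in $F$, if any, was queried before $j$, because the label is false. Flipping any variable that is neither a direction nor in $F$ changes $f(y,z)$ from 1 to 0, so these variables are queried as well. Hence the path has full length. ∎

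### A.4 Proof of Proposition 6

**Counting leaves.** Take any tree for $g$. By Lemma 4(1), the tag part of a leaf meets at most one trap. In particular, a leaf meets at most one region, and every path queries a tag.

Consider a region whose trap has label $(F,Z)$ and set of directions $J$. An edge inside the region is monochromatic exactly when its direction is in $F\cup J$ and it contains a mark, which is then unique. No square in the region is monochromatic: both of its directions would be in $F\cup J$, so it would contain at most one mark, whereas two opposite edges need two. Thus a leaf that meets the region does so in a point or in an edge with one mark.

Call a mark *lost* if its path queries all of $F\cup J$. The marks that are not lost correspond exactly to these edges. Therefore
$$\#\text{leaves}=\Lambda+\#\text{lost marks}+\#\text{leaves meeting no region}.\tag{2}$$

$(\Leftarrow)$ Suppose there is no solution. The nodes at which a tag is first queried partition the instances $y$ into subcubes $[\mathbf e]$. Fix such a node, with query $j$. For each $y\in[\mathbf e]$, we apply Lemma 4(4) with $T=\mathbf e_\bot$ to the subtree with $y$ fixed. Each trap it provides gives a lost mark with first component $y$. There are three cases.

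- If $j=z_0$, every $y\in[\mathbf e]$ gives a lost mark.
- If $j\neq z_0$ and $\mathbf e$ defines at least $2a$ variables per block, then $\Psi$ is false at every $(y,\mathbf e_\bot)$ by (Φ2). Again every $y\in[\mathbf e]$ gives a lost mark.
- Otherwise $j\ne z_0$ and $\mathbf e$ is not thick. At least a $2^{-B}$ fraction of its completions lie outside the band. For each of them $\Psi$ is false, and we obtain $\rho=2^B$ lost marks.

In every case, at least $|[\mathbf e]|$ marks are lost below the node. Summing over the nodes, (2) gives at least $\Lambda+2^n$ leaves.

$(\Rightarrow)$ Let $\mathbf e^*$ be a solution. Query its defined variables, stopping at the first disagreement. At $\mathbf e^*$, the formula $\Psi$ is safe, and we continue with the tree of Lemma 4(2). On the other branches, we continue with the tree of Lemma 4(3).

At each resulting leaf, we reserve at most one variable. At a free leaf, reserve the common direction. At a leaf with a single trap whose set $F$ contains an unqueried variable, reserve that variable. Query all remaining unreserved tags, after which at most one trap is met. If that trap has a region, also query the variables fixed by $\hat Z$.

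The current subcube is now either inside a region or disjoint from all regions. In the first case, query the remaining variables with the reserved one last, stopping as soon as $g$ is constant. In the second case, query the reserved variable if it is a tag, and stop.

No mark is lost where a variable was reserved. Below $\mathbf e^*$, a leaf without a reserved variable has $Z\cap[\mathbf e^*]=\emptyset$, and so contains no mark. On the other branches, only the trap of the move $(z_0,0,1)$ loses marks, one for each $y$. Hence $2^n-2^{n/3}$ marks are lost.

If $r=o(n)$ is the number of tags, at most $(n+1)2^{r+B}=2^{o(n)}$ leaves meet no region. By (2), the tree has fewer than $\Lambda+2^n$ leaves. ∎

### A.5 Proof of Lemma 7

**Reducing the width.** We use the branching of Schuler (2005). Let $k=\lceil\sqrt\nu\rceil$, and let $h\le2^{\nu^{1/3}}$ be the number of clauses. While some clause has more than $k$ literals, branch into two cases: shorten the clause to its first $k$ literals, or set those literals to false.

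A branch has at most $h$ steps of the first kind and at most $\nu/k$ of the second. So there are at most $(h+1)^{\nu/k}=2^{o(\nu)}$ resulting CNFs. Each has width at most $k$ and at most $h$ clauses, and $\varphi$ is satisfiable if and only if one of them is.

**Recovering the low bits.** Let $x\in\{0,1\}^{pt}$ be the vector of low bits. Choose distinct elements $\theta_1,\dots,\theta_{pt}$ of a field of characteristic 2 and size $O(\nu)$, and put
$$\mathrm{syn}(x)=\Big(\sum_ix_i\theta_i^{\,r}\Big)_{0\le r<kp}.$$
By the Vandermonde determinant, $\mathrm{syn}(x)$ determines $x$ once the low bits of all but $k$ blocks are known. There are $2^{O(k\log\nu)}=2^{o(\nu)}$ possible values $\eta$.

For each CNF of width at most $k$ and each $\eta$, form the following list.

- One test has $\sigma=(a,\dots,a)$. It forbids the points whose low bits satisfy $\mathrm{syn}(x)\ne\eta$.
- Each clause has a test with $\sigma_b=2a$ exactly on the blocks that contain a high bit of the clause. It forbids $y\in L_\sigma$ if there is an $x$ with $\mathrm{syn}(x)=\eta$ that agrees with $\lambda(y^b)$ wherever $\sigma_b=a$, and that falsifies the clause together with the high bits $\mu(y^b)$.

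Gaussian elimination decides the last condition. A balanced partial instance passes all these tests exactly when its code satisfies the CNF and its low bits have syndrome $\eta$. Finally, pad the list to a power of two by repeating tests. ∎

### A.6 Proof of Proposition 8

Besides corner tests, we use the trivial tests $\mathsf{pass}=\emptyset$ and $\mathsf{fail}=\{0,1\}^n$, which we regard as negations of each other. The negation of a corner test $Z\subseteq L_\sigma$ is $\neg Z=L_\sigma\setminus Z$. A balanced partial instance passes exactly one of a test and its negation.

A *table* assigns a test to each $u\in\{0,1\}^D$. A partial instance *passes a prefix* $w$ of a table if it passes all the entries whose index begins with $w$.

**Cancelling tables.** Start with a single table that holds the given list, and perform stages $d=1,\dots,D$. At stage $d$, consider each table present at the start of the stage and each $w\in\{0,1\}^d$. Let $Z_1,\dots,Z_r$ be the entries of the table below $w$. Add $r$ new tables, the $i$-th of which has the entries
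$$Z_1,\dots,Z_{i-1},\ \neg Z_i,\ \mathsf{pass},\dots,\mathsf{pass}$$
below $w$, and $\mathsf{fail}$ everywhere else.

A balanced partial instance passes $w$ in exactly one of these $r+1$ tables. In a table added at stage $d$, no shorter prefix and no other prefix of length $d$ can be passed. The final collection has $R_0\le(1+2^D)^D$ tables, and the following properties.

- **(a)** The empty prefix can be passed only in the original table.
- **(b)** For $1\le d\le D$, a balanced $\mathbf e$ passes a fixed number of pairs (table, prefix of length $d$). This number is $2^d$ times the number of tables at the start of stage $d$.
- **(c)** For thick $\mathbf e$, the number of entries passed depends only on the vectors $\sigma$ and on the numbers of zeros and ones in each block of $\mathbf e$.

For (c), note that stage $D$ pairs every earlier entry with its negation, and all its other entries are $\mathsf{fail}$. Of a corner test and its negation, $\mathbf e$ passes one if it has a completion in $L_\sigma$, and both otherwise. Which case occurs is determined by those numbers of zeros and ones.

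**Ordering tables.** For $d=1,\dots,D$, add $R_d=2^{(B+D+1)d}R_0$ copies of the table that is $\mathsf{pass}$ where $u_1=\dots=u_d=0$ and $\mathsf{fail}$ elsewhere. Properties (a) and (c) remain true, and the number in (b) changes by a constant. There are now $2^{O(D^2)}$ tables. Name them by distinct strings $s$ of even weight and common length $O(D^2)=o(n)$.

**The sets.** Let $Y$ consist of the points $(y,s,u)$ such that $y$ is in the band, $s$ names a table, and $y$ does not belong to entry $u$ of that table. Let $X$ be the complement of $Y$. Build $X'$ in the same way, after replacing each set $Z$ of the given list by the whole of its $L_\sigma$. No balanced partial instance passes this second list.

The density of $Y$ is at most $(1-2^{-B})^t$. Moreover, $Y$ contains the points with $y$ in the band, $u=0$, and $s$ naming one of the last $R_D$ tables. From a suitable such point, flipping any prescribed variable leads out of $Y$. So $X$ is nearly full, and so is $X'$.

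**Normalizing the order.** Let $E(S)=2^{|S|}-H(S)$ count the assignments to $S$ all of whose completions lie in $Y$. Minimizing the trie cost is the same as maximizing $\sum_{l<m}E(S_l)$.

Call $S$ *ready* if it contains all variables of $s$ and at least $2a$ variables of each block. If $S$ is not ready, then $E(S)=0$, by the parity and band conditions. Let $P(S)$ be the number of thick partial instances whose defined variables are exactly the $y$-variables of $S$. For ready $S$, each block contributes a factor between 1 and $2^B$ to $P(S)$. So adding one variable to $S$ multiplies $P(S)$ by at most $2^B$.

Take any order, and permute its shortest ready prefix so that it begins with $s$ and exactly $2a$ variables of each block. Call this initial segment the *core*. No term $E(S_l)$ decreases, since the affected terms were zero.

Suppose the core is followed by $u_1,\dots,u_d$, with $0\le d<D$, but not next by $u_{d+1}$. Move $u_{d+1}$ to that position. Each affected prefix set changes from $S\cup\{v\}$ to $S\cup\{u_{d+1}\}$, where $S$ is ready and contains $u_1,\dots,u_d$. The ordering tables of index greater than $d$ contribute nothing to the old set. Hence
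$$E(S\cup\{v\})\le2^BP(S)\,2^D(R_0+\dots+R_d)\le P(S)R_{d+1}\le E(S\cup\{u_{d+1}\}).$$
Repeating this step, we find an optimal order that consists of a core, then $u_1,\dots,u_D$, and then the remaining $y$-variables.

**Evaluating the order.** In an order of this form, the terms before the end of the core are zero. By (a), the term at the core counts the balanced partial instances that are defined on the core's $y$-variables and pass the given list. By (b), the next $D$ terms depend neither on the core nor on the sets $Z$. By (c), the later terms depend only on the vectors $\sigma$ and on how many variables of each block have been read.

Every possible sequence of these numbers can be realized from every core. So the best total of the terms after the core is a number $\Gamma$ that is the same for all cores, and the same for $X$ and $X'$. The maximum of $\sum_l E(S_l)$ is therefore $\Gamma$ for $X'$. For $X$, it exceeds $\Gamma$ exactly when some balanced partial instance passes the list. ∎

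### A.7 Proof of Proposition 9

**The function.** Write $x$ for the $m$ given variables. The *label* of a point $x$ is $x$ itself if $x\in X$, and a symbol $\star$ otherwise. A label $x\in X$ has *color* $|x|\bmod 2$, and $\star$ has color 2. Adjacent points that are not both outside $X$ have different colors.

Let $\ell=\lceil\log m\rceil+5$. Introduce $M=9\ell(\ell+1)$ variables $w$, divided into bundles of size $\ell+1$, with $3\ell$ bundles for each of the three colors. Let $K_\gamma\subseteq\mathbb F_2^M$ be spanned by the indicator vectors of the bundles of color $\gamma$. These three spaces intersect pairwise in $\{0\}$, and their nonzero vectors have weight greater than $\ell$.

The *cell* of $(x,w)$ consists of the label of $x$ and the coset $w+K_\gamma$, where $\gamma$ is the color of that label. Assign an independent uniform bit to every cell, and let $f(x,w)$ be the bit of the cell of $(x,w)$.

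**Separating restrictions.** Consider two restrictions with the same set $U$ of undefined variables. Call them *separated* if there is a set $\Delta$ of at least $2^{\ell-1}$ assignments to $U$ with two properties. Each restriction maps $\Delta$ injectively to cells, and the two restrictions give different cells on every element of $\Delta$.

Equality of the two subfunctions then imposes $|\Delta|$ equations between cell bits. These form a loopless multigraph of maximum degree 2, so at least half of them are independent. The probability of equality is thus at most $2^{-2^{\ell-2}}\le2^{-8m}$. There are at most $5^{m+M}$ pairs of restrictions with a common $U$. So, with probability at least $1-2^{-m}$, all separated pairs give different subfunctions. We assume this from now on.

Write a restriction as $(\alpha,\omega)$, for its $x$-part and its $w$-part.

**Claim.** *Let $(\alpha,\omega)\ne(\alpha',\omega')$ have the same undefined variables, including at least $\ell$ of the $w$-variables, and suppose that $[\alpha]$ meets $X$. If $\alpha\ne\alpha'$, or if $\alpha$ has an undefined variable, then the two restrictions are separated.*

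To prove the claim, let $\Delta$ vary $\ell$ undefined $w$-variables and fix the other undefined variables. Injectivity follows from the minimum weight of the spaces $K_\gamma$. If $\alpha\ne\alpha'$, fix the undefined $x$-variables so that $\alpha$ is completed to a point of $X$. The two labels then differ. If $\alpha=\alpha'$, then $[\alpha]$ contains points of two colors. The nonzero difference of $\omega$ and $\omega'$ lies outside $K_\gamma$ for one of these colors, and we fix the $x$-variables to a point of that color.

Call an order *tidy* if at least $\ell$ of the $w$-variables follow the last $x$-variable. Take a prefix of a tidy order that omits the last $x$-variable. Let it consist of a set $S$ of $x$-variables and a set $J$ of $w$-variables. By the claim, the $H(S)2^{|J|}$ assignments whose $x$-part extends to $X$ give distinct subfunctions. Applying the claim to the two values of the next variable shows that all of these subfunctions depend on it. Therefore
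$$\text{the next level has at least }H(S)\,2^{|J|}\text{ nodes.}\tag{3}$$

**Orders that put $x$ first.** In such an order, the level after a set $S$ of fewer than $m$ variables has exactly $H(S)$ nodes. This follows from (3), since all remaining assignments give a subfunction that is independent of $x$. The number of nodes on the $w$-levels, including terminals, depends only on the order of $w$. Let $\tau$ be its minimum. We compute $\tau$ by trying all $M!=2^{o(m)}$ orders of $w$. The best order that puts $x$ first has size $\mathrm{trie}(X)+\tau$.

We also need a crude upper bound. Fix a label of color $\gamma$, and a set $J$ of $w$-variables that contains exactly $c$ whole bundles of that color. Then $|J|\le M-(3\ell-c)$, and the assignments to $J$ give at most $2^{|J|-c}\le2^{M-3\ell}$ subfunctions. There are at most $2^m$ labels. So, for large $m$, every order that puts $x$ first has size at most
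$$(M+2)\,2^{m+M-3\ell}<2^{m+M-2\ell-1}.\tag{4}$$

**Tidy orders.** Given a tidy order, move all $x$-variables to the front, preserving the relative orders within $x$ and within $w$. The levels after the original position of the last $x$-variable do not change. Consider any other level, where the original prefix consists of $S$ and $J$, and put $l=|S|+|J|$.

If $l<m$, the new level has $H(S')$ nodes for some $S'\supseteq S$ of size $l$, and $H(S')\le H(S)2^{|J|}$.

If $l\ge m$, the new level has at most $(|X|+1)2^{l-m}$ nodes. Some $x$-variable is outside $S$, and membership in $X$ depends on it. Hence some assignment to $S$ has completions both inside and outside $X$, which gives $|X|+1\le H(S)2^{m-|S|}$. Again the new level has at most $H(S)2^{|J|}$ nodes.

By (3), moving the $x$-variables to the front does not increase the size.

**Other orders.** If an order is not tidy, scan it backwards until $\ell$ variables of one kind, $x$ or $w$, have been seen. The resulting suffix $U$ contains at least one $x$-variable, at most $\ell$ variables of each kind, and at least $\ell$ variables in total.

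There are at least $2^{m-\ell}$ assignments $\alpha$ to the $x$-variables outside $U$. Since $X$ omits at most $2^m/(128m)\le2^{m-\ell-1}$ points, at least $2^{m-\ell-1}$ of them satisfy $[\alpha]\subseteq X$. Combine these with all assignments $\omega$ to the $w$-variables outside $U$, of which there are at least $2^{M-\ell}$.

Each resulting restriction maps the assignments to $U$ injectively to cells, and any two of them are separated. If their $x$-parts differ, take $\Delta=\{0,1\}^U$. Otherwise the difference of their $w$-parts lies outside $K_\gamma$ for some $\gamma\in\{0,1\}$. In that case, let $\Delta$ be the half of $\{0,1\}^U$ on which $x$ has parity $\gamma$.

The diagram therefore has at least $2^{m+M-2\ell-1}$ nodes, and by (4) the order is not optimal. Hence some optimal order puts $x$ first, and $\mathrm{obdd}(f)=\mathrm{trie}(X)+\tau$. ∎
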